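\documentclass[reprint,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Tip of the Red Giant Branch Bound on the Neutrino Magnetic Dipole Moment Below $10^{-12}\mu_B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an inequality that converts tip of the red giant branch (TRGB) limits on the axion-electron coupling $g_{ae}$ into limits on the neutrino magnetic dipole moment $\mu_\nu$. In a time-dependent model of heat flow in the helium core, we prove that a dipole moment brightens the tip at least as much as axion emission does whenever $\mu_\nu/10^{-12}\mu_B\geq\sqrt2\,g_{ae}/10^{-13}$, with $\mu_B$ the Bohr magneton. The inequality holds star by star, so it survives the simultaneous variation of stellar parameters. Applied to a recent fit of 24 globular clusters, it gives $\mu_\nu<9.1\times10^{-13}\mu_B$ at 95\% confidence. This improves on the strongest TRGB limit with a stated confidence level, $1.2\times10^{-12}\mu_B$, and excludes most of the range $\mu_\nu\leq6\times10^{-12}\mu_B$ that stellar degeneracies were argued to leave open. If the relative response found in existing simulations holds for every cluster, the limit tightens to $6.7\times10^{-13}\mu_B$.
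\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Light particles made in a stellar core carry energy out of the star, so stellar evolution can test couplings too weak for the laboratory \cite{RaffeltBook}. A neutrino magnetic dipole moment (MDM) is a classic example. It speeds up plasmon decay in the degenerate core of a red giant and postpones helium ignition. The core grows heavier, and the tip of the red giant branch (TRGB) becomes brighter \cite{Raffelt90,Haft,ViauxAA}. Axions coupled to electrons act in a similar way \cite{RW95,ViauxPRL}. We write $\mu_{12}=\mu_\nu/10^{-12}\mu_B$ and $g_{13}=g_{ae}/10^{-13}$.

The strongest TRGB limit with a stated confidence level (CL) that we know of is $\mu_{12}<1.2$ (95\% CL), due to Capozzi and Raffelt \cite{CR}. It uses models built for one cluster, M5 \cite{ViauxAA}. Franz, Dennis, and Sakstein \cite{FDS} objected that the stellar parameters should be varied together with the MDM. With broad priors on mass and composition, they found no constraint for $\mu_{12}\leq6$.

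Gontcharov, Kudashov, Ryutina, and Troitsky \cite{G26} have since fitted 24 globular clusters, using separate stellar models for each and correlated nuisance parameters for the shared uncertainties. They obtained
\begin{equation}
g_{13}<0.64\quad(95\%\ {\rm CL}).\label{eq:glimit}
\end{equation}
They also estimated a sensitivity $\mu_{12}\sim0.5$. They gave that figure no CL, because the response to an MDM had not been computed for their stellar models and nuisance parameters.

In this work we bound the missing response from below. Comparing emission rates at one representative density and temperature is an old practice \cite{Raffelt90,RaffeltBook}, but it gives no bound, since MDM losses win in the inner core and axion losses win in the outer core. We use the heat equation to weigh the two regions against each other. The resulting inequality carries Eq.~\eqref{eq:glimit} over to the MDM together with its treatment of stellar uncertainties.

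In \S\ref{sec:method} we set out the emission rates, the core model, and the statistical argument. We evaluate them in \S\ref{sec:results}. Earlier work, other applications, and limitations are discussed in \S\ref{sec:discussion}, and \S\ref{sec:conclusions} summarizes. We ran no simulations or code. The one quadrature we need is worked by hand in Appendix~\ref{app:quad}.

\section{Method}\label{sec:method}

\subsection{Energy Loss Rates}\label{sec:rates}

We take pure helium and define $\rho_5=\rho/10^5\,{\rm g\,cm^{-3}}$ and $T_8=T/10^8\,$K. Loss rates are in ${\rm erg\,g^{-1}\,s^{-1}}$, and we write them as
\begin{equation}
\varepsilon_\mu=\mu_{12}^2T_8^4\,x_\mu(\rho,T),\qquad
\varepsilon_a=g_{13}^2T_8^4\,x_a(\rho,T).
\end{equation}
The electron Fermi energy is $E_F=\gamma_Fm_e$, with $\gamma_F^2=1+0.138\rho_5^{2/3}$. The plasma frequency is given by $\omega_p^2=4\pi\alpha n_e/E_F$, so that
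\begin{equation}
\gamma\equiv\frac{\omega_p}{T}=\frac{0.748}{T_8}\left(\frac{\rho_5}{\gamma_F}\right)^{1/2}.
\end{equation}

A transverse plasmon of energy $\omega$ decays through the MDM at the rate $\mu_\nu^2\omega_p^4/24\pi\omega$ \cite{RaffeltBook}. This fixes the convention for $\mu_\nu$, which is that of Refs.~\cite{CR,FDS}. Summing over a thermal population with $\omega^2=k^2+\omega_p^2$ gives
\begin{align}
\rho\,\varepsilon_\mu&=\frac{\zeta(3)}{12\pi^3}\,\mu_\nu^2\,\omega_p^4\,T^3Q(\gamma),\\
Q(\gamma)&=\frac{\gamma^2}{2\zeta(3)}\sum_{n\geq1}\frac{K_2(n\gamma)}{n},
\end{align}
where $K_2$ is a modified Bessel function. Numerically,
\begin{equation}
x_\mu=0.991\,\frac{\rho_5\,Q(\gamma)}{\gamma_F^2\,T_8}.\label{eq:xmu}
\end{equation}
Thermal corrections to $\omega_p$ lower this by a few per cent at the densities that matter. The exact dispersion relation and longitudinal plasmons raise it. We omit all three effects.

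For axions we use the standard bremsstrahlung and Compton rates, with the usual interpolation between the degenerate and nondegenerate limits \cite{RW95,RaffeltBook}:
\begin{equation}
x_a=\left[\frac{1}{0.86F}+\frac{T_8^{3/2}}{3.18\rho_5}\right]^{-1}+1.33\,T_8^2F_C.\label{eq:xa}
\end{equation}
Here
\begin{align}
F&=\tfrac23\Lambda+\left[\tfrac{1}{15}(2+5q)\Lambda-\tfrac23\right](1-\gamma_F^{-2}),\nonumber\\
F_C&=\left[1+(p_F^2/3E_FT)^2\right]^{-1/2},
\end{align}
with $\Lambda=\ln(1+2/q)$, $q=0.068\rho_5^{1/3}/T_8$, and $p_F$ the Fermi momentum.

\subsection{Core Model and Comparison Theorem}\label{sec:model}

Let $m$ be the enclosed mass, $M_c(t)$ the core mass, and $U=T^4$. Energy conservation in the core reads
\begin{equation}
C\,\partial_tU=\partial_m(D\,\partial_mU)+H-\varepsilon,\label{eq:heat}
\end{equation}
where
\begin{equation}
C=\frac{c_V}{4T^3},\qquad D=\frac{64\pi^2\sigma_{\rm SB}r^4}{3\kappa}.
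\end{equation}
The opacity $\kappa$ includes conduction. The term $H$ is compressional and triple-$\alpha$ heating minus standard neutrino losses, and $\varepsilon$ is the novel loss.

We compare two stars with the same mass, composition, and input physics. One has $\varepsilon=\varepsilon_a$ and the other has $\varepsilon=\varepsilon_\mu$. We divide the core at $\rho_b=3\times10^5\,{\rm g\,cm^{-3}}$ into a denser \emph{interior} and a lighter \emph{mantle}. The model consists of three assumptions.

\textbf{(A1)} The hydrostatic structure of the core, the temperature of the hydrogen shell, and the luminosity are fixed by $M_c$ and the stellar parameters. The luminosity increases with $M_c$. This is the usual description of shell burning on a degenerate core \cite{KWW}, and it makes $M_c(t)$ the same in both stars.

\textbf{(A2)} The stars start from the same temperature profile once the core has reached $T_8=0.5$, before which the novel losses are much weaker. The axion star then stays within $0.5\leq T_8\leq1$ and $\rho_5\leq12$. Helium ignites when $T_8$ reaches 1, and it does so in the interior. For orientation, evolutionary models ignite near $m\approx0.2M_\odot$, with a central density $\rho_5\approx10$ \cite{SG,Bildsten}.

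To state the third assumption, set $u=U_a-U_\mu$ and subtract the two copies of Eq.~\eqref{eq:heat}. By the mean value theorem, the differences in $C$, $D$, $H$, and $\varepsilon_\mu$ between the stars are proportional to $u$. Therefore
\begin{equation}
\mathcal Lu\equiv C\,\partial_tu-\partial_m(D\,\partial_mu)-v\,\partial_mu+bu=s,\label{eq:L}
\end{equation}
where $C$, $D$, and $s=\varepsilon_\mu-\varepsilon_a$ are evaluated in the axion star. The coefficient $v=(D_a-D_\mu)u^{-1}\partial_mU_\mu$ comes from the temperature dependence of the opacity. The bounded coefficient $b$ collects the local feedback terms. It is negative where helium burning runs away.

In the mantle we use the depth $y=M_c-m$ and the thermal resistance to the shell,
\begin{equation}
W(y)=\int_0^y\frac{dy'}{D},\qquad z=\frac{W}{W_b},
\end{equation}
where $W_b$ is the value at $\rho_b$. Since $\partial_t|_m=\partial_t|_y+\dot M_c\partial_y$, the operator becomes
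\begin{equation}
\mathcal Lu=C\,\partial_tu|_y+bu-\frac{\partial_z^2u-p\,\partial_zu}{DW_b^2}.\label{eq:Lz}
\end{equation}
The P\'eclet number $p=(C\dot M_c+v)W_b$ compares inward drift with diffusion.

\textbf{(A3)} The mantle is a steady flow: $\rho$ and $D$ are fixed functions of $y$, and $p$ is a constant. Density and temperature increase inward. Local feedback there does not amplify a perturbation faster than the losses themselves grow. That is, $C\dot f+bf\geq0$, where $f(t)\propto T^4$ is defined below Eq.~\eqref{eq:source}.

Nothing is assumed about the sign of $b$ in the interior, or about the shape of the temperature profile there.

We need three properties of the rates, which are checked in \S\ref{sec:rateresults} over the range in (A2):
\begin{align}
x_a&\leq1.8&&\text{everywhere},\nonumber\\
x_\mu&\geq1.08&&\text{in the interior},\label{eq:ratebounds}\\
x_\mu&\geq1.8\,h(\rho)&&\text{in the mantle}.\nonumber
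\end{align}
Here $h(\rho)=x_\mu(\rho,10^8\,{\rm K})/1.8$, which increases from zero. Its relevant average is
\begin{equation}
\bar h=\frac{\int_{\rm mantle}h\,w_p(z)\,dm}{\int_{\rm mantle}w_p(z)\,dm},\qquad
w_p(z)=\frac{1-e^{-pz}}{p},\label{eq:hbar}
\end{equation}
with $w_0(z)=z$.

\medskip
\noindent\textbf{Theorem.} \emph{Assume (A1)--(A3), and let $0<\eta<\min(\bar h,0.6)$. If $g_{13}^2\leq\eta\,\mu_{12}^2$, the TRGB of the MDM star is at least as bright as that of the axion star.}

\medskip
\noindent\emph{Proof.} We use the barrier method for parabolic equations \cite{PW}.

\emph{The source.} In the interior, Eq.~\eqref{eq:ratebounds} gives $s\geq\mu_{12}^2T_8^4(1.08-1.8\eta)\geq0$. In the mantle, $h-\eta$ changes sign once, in a layer with temperature $T_*(t)$. It is positive on the hotter side of that layer and negative on the cooler side. Hence
\begin{equation}
s\geq1.8\,\mu_{12}^2T_8^4\,(h-\eta)\geq f(t)\,(h-\eta),\label{eq:source}
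\end{equation}
with $f=1.8\,\mu_{12}^2(T_*/10^8\,{\rm K})^4$.

\emph{The barrier.} Put $S(z)=DW_b^2(h-\eta)$ and
\begin{equation}
G(z)=\int_z^1S(z')\,w_p(z'-z)\,dz'.
\end{equation}
Differentiating gives
\begin{equation}
G'=-e^{pz}\!\int_z^1\!S\,e^{-pz'}dz',\qquad G''-pG'=S,\label{eq:Gode}
\end{equation}
and $G(1)=G'(1)=0$. Because $dz=dy/DW_b$,
\begin{equation}
G(0)=W_b\,(\bar h-\eta)\int_{\rm mantle}w_p\,dm>0.
\end{equation}
As $z$ decreases from 1, $S$ is first positive and then negative, so $G'$ changes sign at most once. Thus $G$ first rises from zero and may then fall, but only as far as $G(0)$. It follows that $G\geq0$.

Since $G(0)>0$ strictly, we may lower $S$ continuously to zero across an arbitrarily thin layer at $z=1$ and keep $G\geq0$. Define $\chi=fG$ in the mantle and $\chi=0$ in the interior. This function is then twice differentiable in $m$.

\emph{The comparison.} In the interior, $\mathcal L(u+\chi)=s\geq0$. In the mantle, Eqs.~\eqref{eq:Lz}, \eqref{eq:source}, and \eqref{eq:Gode} give
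\begin{equation}
\mathcal L(u+\chi)\geq s-f(h-\eta)+(C\dot f+bf)\,G\geq0.
\end{equation}
At the shell and at the initial time $u=0$, so $u+\chi\geq0$ there.

Choose $\lambda$ such that $\lambda C+b>0$ everywhere, and put $\phi=e^{-\lambda t}(u+\chi)$. Suppose $\phi$ takes a negative value before either star ignites. Its minimum over that period lies away from the shell and from the initial time. At the minimum $\partial_t\phi\leq0$, the gradient vanishes, and $\partial_m(D\partial_m\phi)\geq0$. This includes the center, which is an ordinary point of the three-dimensional problem. Then $e^{-\lambda t}\mathcal L(u+\chi)\leq(\lambda C+b)\phi<0$, a contradiction.

Hence $u+\chi\geq0$. In the interior $\chi=0$, so $T_\mu\leq T_a$ there, and the MDM star cannot ignite first. By (A1), its final core mass and luminosity are at least those of the axion star. \hfill$\square$

\subsection{Transfer of the Confidence Limit}\label{sec:stats}

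Write the measured tip magnitude of cluster $i$ as
\begin{equation}
M_i=M_i^0(\vartheta)-\delta_i(\vartheta)+n_i.
\end{equation}
Here $\vartheta$ contains all stellar and nuisance parameters, $M_i^0$ is the standard prediction, and $\delta_i$ is the brightening due to new physics. The term $n_i$ is the measurement and sampling error.

Let $g_{\rm up}(M)$ be a 95\% CL upper limit on $g_{13}$. We make two assumptions about the fit. First, the distribution of $n_i$ does not depend on the cooling law, as Ref.~\cite{ViauxAA} found to good accuracy for the sampling error. Second, $g_{\rm up}$ does not decrease when tips are made brighter, as is the case when the clusters enter with positive weights.

Suppose the true MDM is $\mu_{12}$, and let $g=\sqrt\eta\,\mu_{12}$. Compare the data $M^\mu$ with the data $M^g$ that an axion of coupling $g$ would give for the same $\vartheta$ and $n_i$. The theorem gives $M_i^\mu\leq M_i^g$ for every cluster, so $g_{\rm up}(M^\mu)\geq g_{\rm up}(M^g)$. Therefore
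\begin{equation}
P\big[g_{\rm up}(M^\mu)<g\big]\leq P\big[g_{\rm up}(M^g)<g\big]\leq0.05.
\end{equation}
It follows that
\begin{equation}
\mu_{12}<g_{\rm up}/\sqrt\eta\label{eq:transfer}
\end{equation}
has at least 95\% coverage. The argument applies at each $\vartheta$ separately, so it holds when the parameters vary together and however they are correlated.

\section{Results}\label{sec:results}

\subsection{Energy Loss Rates}\label{sec:rateresults}

Table~\ref{tab:rates} evaluates Eqs.~\eqref{eq:xmu} and \eqref{eq:xa}. The axion coefficient varies slowly and peaks at 1.74, near $\rho_5=2$ and $T_8=1$. This gives the first line of Eq.~\eqref{eq:ratebounds}.

At fixed density $x_\mu\propto\gamma Q(\gamma)$, which has a single maximum near $\gamma=1.8$. The smallest value of $x_\mu$ therefore occurs at one end of the temperature range. For $\rho_5\leq3$ it occurs at $T_8=1$, which gives the third line. For $3\leq\rho_5\leq12$ the smallest value is 1.10, which gives the second.

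\begin{table}[t]
\centering
\begin{tabular}{lccccccc}
\hline
$\rho_5$&0.1&0.5&1&2&3&5&12\\
\hline\hline
$x_\mu$, $T_8=1$&0.09&0.41&0.72&1.20&1.54&2.00&2.59\\
$x_\mu$, $T_8=0.5$&0.18&0.66&1.04&1.41&1.56&1.57&1.10\\
$x_a$, $T_8=1$&1.43&1.59&1.69&1.74&1.72&1.67&1.51\\
$x_a$, $T_8=0.5$&0.84&1.33&1.39&1.36&1.32&1.24&1.08\\
\hline
\end{tabular}
\caption{Loss rates at unit coupling, divided by $T_8^4$.}
\label{tab:rates}
\end{table}

\subsection{Mantle Average}\label{sec:mantle}

At given $p$, the average $\bar h$ depends only on the density profile and the shape of the opacity profile. For the density we use an $n=3$ polytrope, since $d\ln P/d\ln\rho$ lies between about 1.2 and 1.5 in the partially degenerate layers that carry the weight. We combine a constant radiative opacity with a conductive opacity proportional to $\rho^{-2}$ \cite{KWW}:
\begin{equation}
\kappa=\frac{\kappa_0}{1+(\rho/\rho_\kappa)^2}.\label{eq:kappa}
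\end{equation}
The two contributions are comparable at $\rho_\kappa\approx10^5\,{\rm g\,cm^{-3}}$. Appendix~\ref{app:quad} estimates $p\approx1$, and we allow $0\leq p\leq2$. Raising $p$ moves weight outward and lowers $\bar h$.

Table~\ref{tab:hbar} gives the results. The central density $\rho_c$ is the main route by which stellar parameters and evolutionary stage enter, and changing it by a factor of three leaves $\bar h$ the same to two digits. Halving $\rho_\kappa$ lowers $\bar h$ by 0.04. Every row with our adopted $\rho_b$ has $\bar h>1/2$, so we take
\begin{equation}
\eta=\tfrac12.\label{eq:eta}
\end{equation}
The last row shows the cost of allowing helium to ignite at densities as low as $\rho_5=2$.

\begin{table}[t]
\centering
\begin{tabular}{cccccc}
\hline
$\rho_b$&$\rho_c$&$\rho_\kappa$&$\bar h$ ($p=0$)&$\bar h$ ($p=2$)&Limit on $\mu_{12}$\\
\hline\hline
3&8.1&1&0.59&0.55&0.86\\
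3&4.8&1&0.59&0.55&0.86\\
3&15&1&0.59&0.55&0.86\\
3&8.1&0.5&0.55&0.51&0.90\\
\hline
2&10&1&0.46&0.43&0.98\\
\hline
\end{tabular}
\caption{The mantle average, Eq.~\eqref{eq:hbar}. Densities are in units of $10^5\,{\rm g\,cm^{-3}}$. The last column is $0.64/\sqrt{\bar h}$ for $p=2$.}
\label{tab:hbar}
\end{table}

\subsection{Limit on the Dipole Moment}

Equations \eqref{eq:glimit}, \eqref{eq:transfer}, and \eqref{eq:eta} give our main result,
\begin{equation}
\boxed{\mu_\nu<9.1\times10^{-13}\,\mu_B\quad(95\%\ {\rm CL}).}\label{eq:main}
\end{equation}
The theorem holds for all $\mu_{12}\geq\sqrt2\,g_{13}$, so the excluded region does not end at the edge of a model grid.

The tips measured in Ref.~\cite{G26} are fainter than the standard prediction by $0.078^{+0.036}_{-0.037}$ mag. Its authors used a power-constrained limit \cite{PCL} so that this downward fluctuation would not yield an artificially strong bound. Equation~\eqref{eq:main} inherits that protection.

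\section{Discussion}\label{sec:discussion}

We now test the inequality against published simulations, compare our limit with earlier ones, and describe its scope.

\subsection{Discussion of Our Results}\label{sec:check}

Several studies with full evolution codes have limited both couplings using the same data and the same criterion. The squared ratio of their two limits estimates the value of $g_{13}^2/\mu_{12}^2$ at which the tips are equally bright. Our result says that this value should be at least $1/2$.

The pairs $(g_{13},\mu_{12})$ are $(1.3,1.2)$ and $(1.6,1.5)$ in Ref.~\cite{CR}, and $(4.3,4.5)$ in Ref.~\cite{ViauxPRL}. All three use the M5 models. Reference~\cite{Arceo} uses different models over a wide range of metallicity and finds $(2.5,2.2)$. The squared ratios are 1.2, 1.1, 0.9, and 1.3.

All four exceed our bound by a factor of at least 1.8. This is expected, because the proof discards the entire excess of MDM cooling in the interior. If the smallest simulated ratio, 0.9, holds for every cluster in the sample, Eq.~\eqref{eq:transfer} gives
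\begin{equation}
\mu_\nu<6.7\times10^{-13}\,\mu_B.\label{eq:cal}
\end{equation}
We have not proved that premise, so Eq.~\eqref{eq:main} remains our result.

\subsection{Comparison with Previous Works}

Equation~\eqref{eq:main} improves on Ref.~\cite{CR} by a factor of 1.3 in $\mu_\nu$, or about 1.7 in the allowed loss rate. It also rests on models computed separately for 24 clusters, with their shared uncertainties varied jointly. This addresses the objection raised in Ref.~\cite{FDS}.

The large moments allowed in Ref.~\cite{FDS} favor stars with $M\sim2M_\odot$ and $0.008<Z<0.02$. Such stars reach the tip in about 1 Gyr, roughly a tenth of the age of a globular cluster. Caputo and Raffelt \cite{Caputo} made this point about the companion axion analysis. In Ref.~\cite{G26}, the ages and compositions are constrained by isochrone fits, which removes that solution. Reference~\cite{FDS} anticipated that such measurements might restore a bound. We find that they exclude $0.91<\mu_{12}\leq6$, as well as the larger values it suggested were also viable.

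Our limit is not numerically below the indicative sensitivity $\mu_{12}\sim0.5$ of Ref.~\cite{G26}. That figure is not an exclusion, and a rough calculation shows the difference. Treat the measured offset as Gaussian, with $\Delta=0.078$ and $\sigma=0.037$ mag. For the brightening, use the $I$-band fit for M5 \cite{ViauxAA},
\begin{equation}
\delta=0.23\left(\sqrt{\mu_{12}^2+0.64}-0.80-0.18\,\mu_{12}^{3/2}\right).
\end{equation}
The likelihood cut $(\Delta+\delta)^2-\Delta^2=2.71\sigma^2$ gives $\mu_{12}=0.53$, but it profits from the downward fluctuation. The CL$_s$ ratio \cite{Read} guards against this. It equals $\Phi[-(\Delta+\delta)/\sigma]/\Phi[-\Delta/\sigma]$, with $\Phi$ the normal distribution function. It is 0.26 at $\mu_{12}=0.5$ and falls to 0.05 only at $\mu_{12}=0.72$. The latter value lies between Eqs.~\eqref{eq:cal} and \eqref{eq:main}, and it was obtained without the axion rates.

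We make no comparison with supernova bounds \cite{SN} or cosmological ones, which involve different assumptions.

\subsection{Application to Other Cooling Channels}

The proof depends only on the difference between two loss rates. A star with both couplings is therefore at least as bright as an axion star whose squared coupling is $g_{13}^2+\mu_{12}^2/2$. This gives the joint constraint
\begin{equation}
g_{13}^2+\tfrac12\mu_{12}^2<0.41\quad(95\%\ {\rm CL}).
\end{equation}
Any other free-streaming loss can be treated in the same way if its ratio to the axion rate has a lower bound that increases inward through the mantle. One needs its minimum in the interior and the average in Eq.~\eqref{eq:hbar}.

\subsection{Limitations of Our Study}

The theorem concerns the model (A1)--(A3). It is not a theorem about the full equations of stellar evolution. In particular, (A1) omits the contraction that follows from extra cooling, and thermal pressure supplies about a fifth of the total at $\rho_5=2$. The simulations in \S\ref{sec:check} include this feedback and satisfy the inequality with room to spare, but they do not cover every cluster.

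The steady flow in (A3), the polytrope, and Eq.~\eqref{eq:kappa} are idealizations. Compression of newly added helium may also violate the feedback condition near the shell, where the weight is small. The limit depends only weakly on these choices, since it scales as $\eta^{-1/2}$. Even giving equal weight to every gram of the mantle yields $\bar h=0.40$ and $\mu_{12}<1.02$. The improvement on Ref.~\cite{CR} would be lost only for $\eta<0.28$.

Finally, we rely on the published result of Ref.~\cite{G26} and have not repeated its fit or tested the assumptions of \S\ref{sec:stats} on its likelihood. We take its axion rates to be the standard ones and have not compared the implementations term by term. One of its authors quotes $x_a\sim1$--$2$ \cite{Troitsky}, and replacing 1.8 by 2 in Eq.~\eqref{eq:ratebounds} would give $\mu_{12}<0.95$. Any unrecognized systematic in that fit passes to our limit. An earlier cluster analysis found a small offset of the opposite sign \cite{Straniero}. Should Eq.~\eqref{eq:glimit} be revised, the conversion $\mu_{12}<\sqrt2\,g_{\rm up}$ would still apply.

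\section{Conclusions}\label{sec:conclusions}

Within a time-dependent model of the red giant core, we have shown that a neutrino MDM with $\mu_{12}\geq\sqrt2\,g_{13}$ delays helium ignition at least as long as axion emission does. The axion removes more heat from the outermost core, but those layers are thermally tied to the hydrogen shell and have little influence on ignition.

Because the comparison holds star by star, it transfers a confidence limit together with its nuisance parameters. Current globular cluster data then give $\mu_\nu<9.1\times10^{-13}\mu_B$ at 95\% CL. To our knowledge, this is the first TRGB limit below $10^{-12}\mu_B$ with a stated confidence level. Existing simulations suggest that dedicated MDM models for the same clusters would reach $(6$--$7)\times10^{-13}\mu_B$.

\appendix

\section{Evaluation of the Mantle Average}\label{app:quad}

For an $n=3$ polytrope, $\rho=\rho_c\theta^3(\xi)$ and $dm\propto\rho\,\xi^2d\xi$, where $\theta$ is the Lane--Emden function \cite{Horedt}. The resistance obeys $|dW|=3\kappa\rho\,|dr|/16\pi\sigma_{\rm SB}r^2$, so
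\begin{equation}
W\propto J(\xi)=\int_\xi^{6.897}\frac{\rho_5}{1+(\rho/\rho_\kappa)^2}\,\frac{d\xi'}{\xi'^2}.
\end{equation}
In the first row of Table~\ref{tab:hbar}, the mantle begins at $\xi_b=1.5$, where $J=0.156$. Table~\ref{tab:quad} lists the quantities entering Eq.~\eqref{eq:hbar}. Simpson's rule, with coefficients $1,4,2,4,2,4,1$, gives
\begin{equation}
\bar h_{p=0}=\frac{15.85}{26.88}=0.59,\qquad
\bar h_{p=2}=\frac{8.60}{15.66}=0.55.
\end{equation}
Halving the step raises the first value by 0.003. Layers beyond the last point carry less than 0.1\% of the weight.

\begin{table}[h]
\centering
\begin{tabular}{cccccc}
\hline
$\xi$&$\theta$&$\rho_5$&$\rho_5\xi^2$&$z$&$h$\\
\hline\hline
1.5&0.7195&3.000&6.75&1&0.857\\
2.0&0.5829&1.595&6.38&0.606&0.570\\
2.5&0.4611&0.790&4.94&0.294&0.333\\
3.0&0.3592&0.373&3.36&0.114&0.176\\
3.5&0.2763&0.170&2.08&0.039&0.086\\
4.0&0.2093&0.074&1.18&0.013&0.039\\
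4.5&0.1551&0.030&0.61&0.004&0.016\\
\hline
\end{tabular}
\caption{Inputs to the first row of Table~\ref{tab:hbar}.}
\label{tab:quad}
\end{table}

The other rows follow in the same way, using also $\theta(1)=0.8551$ and $\theta(5)=0.1108$. Their values of $z$ at $\xi_b+0.5,\dots,\xi_b+3$ are:
\begin{center}
\begin{tabular}{cc|cccccc}
Row&$\xi_b$&\multicolumn{6}{c}{$z$}\\
\hline
2&1.0&0.570&0.282&0.114&0.040&0.013&0.004\\
3&2.0&0.622&0.297&0.112&0.037&0.011&0.003\\
4&1.5&0.738&0.470&0.230&0.087&0.029&0.009\\
5&2.0&0.533&0.220&0.077&0.025&0.007&0.002
\end{tabular}
\end{center}

To estimate $p$, take $M_c=0.48M_\odot$, for which the unit of $\xi$ in the first row is $3.6\times10^8$ cm. With $\kappa_0=0.5\,{\rm cm^2\,g^{-1}}$ this gives $W_b=0.023\,{\rm K^4\,s\,erg^{-1}}$. A luminosity of $2000L_\odot$ corresponds to $\dot M_c=1.8\times10^{18}\,{\rm g\,s^{-1}}$. For $c_V=6\times10^7\,{\rm erg\,g^{-1}\,K^{-1}}$ and $T_8=0.9$, we obtain $C\dot M_cW_b\approx0.85$. The average of $vW_b$ over $z$ is $\int(\partial\ln\kappa/\partial\ln T)\,d\ln T$ across the mantle, which is a few tenths in magnitude.

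\end{document}
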